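\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\rorb}{\overline{\chi}^{\,\mathrm{orb}}}
\DeclareMathOperator{\Ker}{Ker}

\title{Orbifold Euler Characteristics of Dual Invertible Polynomials\\
with Permutation Symmetries: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Berglund--H\"ubsch--Henningson--Takahashi duality acts on pairs formed by an invertible polynomial and a group of its symmetries composed of diagonal transformations and permutations. W.~Ebeling and S.M.~Gusein-Zade showed that it preserves, up to sign, the reduced orbifold Euler characteristic of the Milnor fibre when the permutations form a cyclic group subject to their parity condition. We derive this theorem from a covering argument and one identity for finite abelian groups. The proof does not need the group to be cyclic, so it also settles their conjecture for all permutation groups with the parity condition.
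\end{abstract}

\section{Introduction}\label{sect:Intro}

The mirror construction of P.~Berglund, T.~H\"ubsch, and M.~Henningson \cite{BH2,BH1} starts from an invertible polynomial $f$ in $n$ variables and a group $G$ of diagonal symmetries of $f$, and produces a dual pair $(\wt f,\wt G)$. W.~Ebeling and S.M.~Gusein-Zade \cite{EG-MMJ} found that the reduced orbifold Euler characteristics of the two Milnor fibres differ by the factor $(-1)^n$.

Following a suggestion of A.~Takahashi, they extended the duality in \cite{EG-IMRN} to groups $G\rtimes S$, where $S$ permutes the variables (see also \cite{PWW}). They conjectured that the relation between the Euler characteristics persists whenever $S$ satisfies a parity condition (PC). They proved this for loop polynomials in \cite{EG-PAMQ} and for cyclic groups $S$ in \cite[Theorem~4.1]{EG-SIGMA}. In \cite{EG-levels} they used the latter proof to treat groups in which all non-trivial elements have cyclic centralizers. A.~Clawson, D.~Johnson, D.~Morais, N.~Priddis, and C.B.~White \cite{CJMPW} constructed a mirror isomorphism of state spaces under additional conditions, which hold if $S$ has odd prime order. To our knowledge, the conjecture has remained open in general.

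The proof in \cite{EG-SIGMA} uses cyclicity to reduce a commuting pair of permutations to a pair $(\sigma,1)$. It then finds out which fixed point sets are non-empty and computes their Euler characteristics. This takes three propositions, each proved separately for chains and for loops. The proof also relies on Varchenko's formula, on an induction theorem for orbifold Euler characteristics, and on results of \cite{EG-IMRN}.

Here we give a proof in two short steps, which needs none of these. First, on a coordinate torus, a fixed point set in the Milnor fibre either has Euler characteristic zero or is a finite covering of a hyperplane section of a torus. This reduces the problem to counting solutions of linear equations in a finite abelian group (Proposition~\ref{prop:fixed}). Second, the counts for dual pairs are compared, without being computed, by evaluating one character sum in two ways (Proposition~\ref{prop:duality}). Both steps work for an arbitrary group $S$. As in \cite{EG-IMRN,EG-SIGMA}, flips of quadratic loops are not admitted as symmetries; see Remark~\ref{rem:setting}.

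From the papers of Ebeling and Gusein-Zade we keep the decomposition into coordinate tori, the duality of their isotropy subgroups (which we reprove), and the grouping of terms by pairs of permutations. The use of monomial maps for polynomials with as many monomials as variables is classical, cf.~\cite{Shioda}. The character sum is a case of finite Poisson summation, which also underlies the abelian duality of finite gauge theories \cite{FT,Liu}.

\section{Invertible polynomials and dual pairs}\label{sect:pairs}

Let $I_0=\{1,\dots,n\}$. An \emph{invertible polynomial} is a quasihomogeneous polynomial which, after rescaling the variables, is given by a matrix $E=(E_{ij})$ of non-negative integers with $\det E\ne0$. The polynomial and its \emph{transpose} are
\[
f=\sum_{i=1}^n\prod_{j=1}^n x_j^{E_{ij}},\qquad
\wt f=\sum_{i=1}^n\prod_{j=1}^n x_j^{E_{ji}}.
\]
The \emph{Milnor fibre} of $f$ is $V_f=f^{-1}(1)\subset\CC^n$. We shall not need the critical point of $f$ to be isolated.

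Let $S\subset S_n$ be a group which preserves $f$ under the action $\sigma(x)_i=x_{\sigma^{-1}(i)}$. The variables of $\wt f$ correspond to the monomials of $f$. To let $S$ act on them, one numbers the monomials compatibly with the variables:
\begin{equation}\label{eq:numbering}
E_{ii}>0,\qquad E_{\sigma(i)\sigma(j)}=E_{ij}\qquad (i,j\in I_0,\ \sigma\in S).
\end{equation}
Such a numbering is assumed throughout. It makes $\wt f$ invariant under $S$.

\begin{Remark}\label{rem:setting}
Condition \eqref{eq:numbering} always holds in the setting of \cite[Section~3]{EG-SIGMA}. There $f$ is a sum of chains $x_1^{p_1}x_2+\dots+x_{k-1}^{p_{k-1}}x_k+x_k^{p_k}$ and loops $x_1^{p_1}x_2+\dots+x_k^{p_k}x_1$ in disjoint sets of variables, and $S$ permutes these summands. Flips of loops, which are possible only if all $p_i=1$, are excluded there. So the stabilizer of a summand acts on it trivially or by rotations. It therefore respects the usual numbering, in which the monomial starting with $x_i^{p_i}$ has the same number as $x_i$. Taking this numbering on one summand from each $S$-orbit and transporting it by $S$, one obtains \eqref{eq:numbering}.
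\end{Remark}

The group $G_f$ of \emph{diagonal symmetries} consists of the points of $(\CC^*)^n$ at which all monomials of $f$ equal $1$. Put $\mathbf e(u)=(e^{2\pi\mathrm i u_1},\dots,e^{2\pi\mathrm i u_n})$. Then $G_f=\mathbf e(E^{-1}\ZZ^n)$ and $G_{\wt f}=\mathbf e((E^t)^{-1}\ZZ^n)$, and both groups have order $|\det E|$. The formula
\begin{equation}\label{eq:pairing}
\langle\mathbf e(v),\mathbf e(u)\rangle=\exp\big(2\pi\mathrm i\,v^tEu\big)
\end{equation}
defines a pairing $G_{\wt f}\times G_f\to\CC^*$. Since $Eu$ runs through $\ZZ^n$, it identifies $G_{\wt f}$ with the character group of $G_f$. By \eqref{eq:numbering}, it is $S$-invariant.

If $H$ is a subgroup of a finite abelian group $A$ with character group $A^*$, its \emph{dual} $\wt H\subset A^*$ consists of the characters trivial on $H$. Thus $|H|\,|\wt H|=|A|$. Let $G\subset G_f$ be an $S$-invariant subgroup. Then $\wt G\subset G_{\wt f}$ is $S$-invariant too. The groups $G\rtimes S$ and $\wt G\rtimes S$ act on $V_f$ and $V_{\wt f}$, respectively, by $(\lambda,\sigma)x=\lambda\cdot\sigma(x)$. The pairs $(f,G\rtimes S)$ and $(\wt f,\wt G\rtimes S)$ are said to be \emph{Berglund--H\"ubsch--Henningson--Takahashi} (BHHT) \emph{dual}.

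The \emph{parity condition} PC of \cite{EG-IMRN} requires that, for every subgroup $T\subset S$, the number of orbits $|I_0/T|=\dim(\CC^n)^T$ be congruent to $n$ modulo $2$.

\section{Euler characteristics of fixed point sets}\label{sect:fixed}

For a variety $X$ with an action of a finite group $\Gamma$, the \emph{reduced orbifold Euler characteristic} is
\[
\rorb(X,\Gamma)=\frac1{|\Gamma|}\sum_{\substack{g,h\in\Gamma\\ gh=hg}}\Big(\chi\big(X^{\langle g,h\rangle}\big)-1\Big).
\]
Here $X^K$ denotes the fixed point set of a subgroup $K$, and $\chi$ is the Euler characteristic with compact support. Recall that $\chi$ is additive, is multiplied by the degree in a finite covering, and vanishes on varieties with a free $\CC^*$-action.

For $I\subset I_0$, put $\ol I=I_0\setminus I$, and let $(\CC^*)^I\subset\CC^n$ be the torus of points whose non-zero coordinates are exactly those with indices in $I$. Its isotropy subgroup in $G_f$ is
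\[
G_f^I=\{\lambda\in G_f\colon \lambda_i=1\text{ for }i\in I\}.
\]
Let $J=J(I)$ be the set of numbers of the monomials of $f$ which involve only variables with indices in $I$. These monomials are the components of a homomorphism
\[
m_I\colon(\CC^*)^I\to(\CC^*)^J,
\]
and their sum is the restriction of $f$ to $(\CC^*)^I$. Since $E_{ii}>0$, one has $J\subset I$.

\begin{Definition}
The subset $I$ is \emph{closed} for $f$ if $J=I$, that is, if $E_{ij}=0$ for all $i\in I$, $j\in\ol I$.
\end{Definition}

Thus $I$ is closed for $f$ if and only if $\ol I$ is closed for $\wt f$. The next statement is essentially \cite[Lemma~1]{EG-BLMS}.

\begin{Proposition}\label{prop:isotropy}
If $I$ is closed for $f$, then the projection to $(\CC^*)^I$ identifies $G_f/G_f^I$ with $\Ker m_I$, and the subgroup dual to $G_f^I$ is $G_{\wt f}^{\ol I}$.
\end{Proposition}

\begin{proof}
The matrix $E$ is block triangular with diagonal blocks $E_I$ and $E_{\ol I}$. The groups $\Ker m_I$, $G_f^I$, and $G_{\wt f}^{\ol I}$ are the kernels of the endomorphisms of tori with matrices $E_I$, $E_{\ol I}$, and $E_I^t$, respectively. As $\det E=\det E_I\det E_{\ol I}$, the four groups in the statement which are to be identified all have order $|\det E_I|$. The projection embeds $G_f/G_f^I$ into $\Ker m_I$. The group $G_{\wt f}^{\ol I}$ lies in the dual of $G_f^I$, because $v^tEu=0$ for $v$ supported on $I$ and $u$ supported on $\ol I$.
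\end{proof}

\begin{Proposition}\label{prop:fixed}
Let $K$ be a subgroup of $G_f\rtimes S$ and let $T$ be its image in $S$. Then
\begin{equation}\label{eq:fixed}
\chi\big(V_f^K\big)-1=\sum_I(-1)^{|I/T|-1}\,\big|(G_f/G_f^I)^K\big|,
\end{equation}
where $I$ runs through the $T$-invariant subsets closed for $f$, and $(\lambda,\sigma)\in K$ acts on $G_f/G_f^I$ by $x\mapsto\lambda\cdot\sigma(x)$.
\end{Proposition}

\begin{proof}
The origin is not in $V_f$, and the term with $I=\varnothing$ equals $-1$. For an arbitrary non-empty $I\subset I_0$, let $F$ be the fixed point set of $K$ in $(\CC^*)^I$. We compute the contribution $\chi(F\cap V_f)$ of this torus. If $F$ is empty, then $I$ contributes to neither side. Otherwise $I$ and $J$ are $T$-invariant, and $F$ is a coset of the subtorus $D_I\cong(\CC^*)^{|I/T|}$ of points whose coordinates are constant on $T$-orbits. By \eqref{eq:numbering}, one has $m_I(\lambda\cdot\sigma(x))=\sigma(m_I(x))$ for $\lambda\in G_f$ and $\sigma\in T$. Hence $m_I$ maps both $D_I$ and $F$ to $D_J$.

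If $J\neq I$, then $\dim D_J<\dim D_I$, so $D_I\cap\Ker m_I$ contains a subgroup isomorphic to $\CC^*$. It acts freely on $F\cap V_f$ by multiplication, and $\chi(F\cap V_f)=0$.

If $J=I$, then the endomorphism $m_I$ of the connected group $D_I$ has finite kernel and is therefore surjective. So $m_I\colon F\to D_I$ is a finite covering. Its fibre over $1$ is $F\cap\Ker m_I=(G_f/G_f^I)^K$, by Proposition~\ref{prop:isotropy}. The set $F\cap V_f$ is the preimage of
\[
L_d=\big\{y\in(\CC^*)^d\colon c_1y_1+\dots+c_dy_d=1\big\},
\]
where $d=|I/T|$ and $c_1,\dots,c_d$ are the sizes of the orbits. Now $L_1$ is a point and, for $d>1$, forgetting $y_d$ identifies $L_d$ with $(\CC^*)^{d-1}\setminus L_{d-1}$. Thus $\chi(L_d)=(-1)^{d-1}$, and \eqref{eq:fixed} follows.
\end{proof}

\section{Symmetry for permutation groups with the parity condition}\label{sect:Symmetry}

Let $(f,G\rtimes S)$ and $(\wt f,\wt G\rtimes S)$ be BHHT-dual pairs as in Section~\ref{sect:pairs}. For cyclic $S$, the following statement is \cite[Theorem~4.1]{EG-SIGMA}.

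\begin{Theorem}\label{theo:Main}
For every group $S$ satisfying PC, one has
\[
\rorb(V_f,G\rtimes S)=(-1)^n\,\rorb\big(V_{\wt f},\wt G\rtimes S\big).
\]
\end{Theorem}

We first prove the identity for finite abelian groups. Let $A$ be such a group, written additively, and let $\alpha$, $\beta$ be commuting endomorphisms of $A$, with adjoints $\alpha^*$, $\beta^*$ acting on $A^*$. For subgroups $G,H\subset A$, put
\[
Z_{\alpha,\beta}(G,H)=\big\{(x,a,b)\in A\times G\times G\colon\ \beta a=\alpha b,\ \ \alpha x-a\in H,\ \ \beta x-b\in H\big\}.
\]

\begin{Proposition}\label{prop:duality}
One has
\[
\frac{|Z_{\alpha,\beta}(G,H)|}{|G|\,|H|}=\frac{|Z_{\alpha^*,\beta^*}(\wt G,\wt H)|}{|\wt G|\,|\wt H|}.
\]
\end{Proposition}

\begin{proof}
Sum the identity
\[
\langle\xi,\beta a-\alpha b\rangle\,\langle q,\alpha x-a\rangle\,\langle p,b-\beta x\rangle
=\langle\alpha^*q-\beta^*p,x\rangle\,\langle\beta^*\xi-q,a\rangle\,\langle p-\alpha^*\xi,b\rangle
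\]
over all $(x,a,b)\in A\times G\times G$ and $(\xi,p,q)\in A^*\times\wt H\times\wt H$. On the left sum first over $(\xi,p,q)$, and on the right first over $(x,a,b)$. The orthogonality of characters gives
\[
|A|\,|\wt H|^2\,|Z_{\alpha,\beta}(G,H)|=|A|\,|G|^2\,|Z_{\alpha^*,\beta^*}(\wt H,\wt G)|.
\]
Since $\alpha^*$ and $\beta^*$ commute, the involution $(\xi,p,q)\mapsto(\xi,\alpha^*\xi-p,\beta^*\xi-q)$ interchanges $Z_{\alpha^*,\beta^*}(\wt H,\wt G)$ and $Z_{\alpha^*,\beta^*}(\wt G,\wt H)$. It remains to use $|G|/|\wt H|=|H|/|\wt G|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:Main}]
Grouping the commuting pairs by their images in $S$, write
\begin{equation}\label{eq:split}
\rorb(V_f,G\rtimes S)=\frac1{|S|}\sum_{\substack{\sigma,\tau\in S\\ \sigma\tau=\tau\sigma}}\ol\chi_{f,G}(\sigma,\tau),\qquad
\ol\chi_{f,G}(\sigma,\tau)=\frac1{|G|}\sum_{g,h}\Big(\chi\big(V_f^{\langle g,h\rangle}\big)-1\Big),
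\end{equation}
where the last sum is over the commuting elements $g=(a,\sigma)$, $h=(b,\tau)$ with $a,b\in G$.

Fix $\sigma$ and $\tau$, and let $T=\langle\sigma,\tau\rangle$. Write $A=G_f$ additively and put $\alpha=1-\sigma$, $\beta=1-\tau$. The elements $g$ and $h$ commute exactly when $a+\sigma b=b+\tau a$, that is, when $\beta a=\alpha b$. For a $T$-invariant subgroup $H$, they fix the class of $x$ in $A/H$ exactly when $\alpha x-a$ and $\beta x-b$ lie in $H$. Each class has $|H|$ representatives, so Proposition~\ref{prop:fixed} gives
\begin{equation}\label{eq:count}
\ol\chi_{f,G}(\sigma,\tau)=\sum_I(-1)^{|I/T|-1}\,\frac{|Z_{\alpha,\beta}(G,G_f^I)|}{|G|\,|G_f^I|},
\end{equation}
where $I$ runs through the $T$-invariant subsets closed for $f$.

The complements $\ol I$ run through the $T$-invariant subsets closed for $\wt f$. The pairing \eqref{eq:pairing} is $S$-invariant, so $\alpha^*=1-\sigma^{-1}$ and $\beta^*=1-\tau^{-1}$. By Propositions~\ref{prop:isotropy} and~\ref{prop:duality}, the fraction attached to $I$ in \eqref{eq:count} equals the fraction attached to $\ol I$ in the same formula for $\ol\chi_{\wt f,\wt G}(\sigma^{-1},\tau^{-1})$. Since $|I/T|+|\ol I/T|=|I_0/T|$, we obtain
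\begin{equation}\label{eq:pairwise}
\ol\chi_{f,G}(\sigma,\tau)=(-1)^{|I_0/T|}\,\ol\chi_{\wt f,\wt G}\big(\sigma^{-1},\tau^{-1}\big).
\end{equation}
Under PC the sign is $(-1)^n$. Summation over all commuting pairs $(\sigma,\tau)$ completes the proof.
\end{proof}

\begin{Remark}
Two special cases of Proposition~\ref{prop:duality} occur in earlier work. The case $\alpha=\beta=0$ is the computation in \cite{EG-MMJ}. The case $H=0$ is obtained in the proof of \cite[Theorem~3]{EG-PAMQ} by comparing orders of kernels and images.
\end{Remark}

\begin{Remark}
Equation \eqref{eq:pairwise} holds without PC, and the theorem needs the parity condition only for subgroups generated by two commuting elements. Moreover, the substitution $(g,h)\mapsto(g^{-1},h^{-1})$ shows that the inverses in \eqref{eq:pairwise} may be dropped. Hence the symmetry also holds for the part of \eqref{eq:split} in which $\sigma$ lies in a given conjugacy class of $S$. This is Conjecture~1 of \cite{EG-levels}, understood for reduced Euler characteristics.
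\end{Remark}

\section{Examples}\label{sect:Examples}

For $\tau=1$, formula \eqref{eq:count} is easy to evaluate. Put $H=G_f^I$. Since $\beta=0$, the element $b$ runs through the group $(G\cap H)^\sigma$ of $\sigma$-fixed elements. Independently, $x$ runs through the preimage of $(G_f/(G+H))^\sigma$, and there are $|G\cap H|$ choices of $a$ for each $x$. The character group of $G_f/(G+H)$ is $\wt G\cap\wt H$, and an automorphism of a finite abelian group has as many fixed elements as its adjoint. Therefore
\begin{equation}\label{eq:cyclic}
\ol\chi_{f,G}(\sigma,1)=\sum_I(-1)^{|I/\langle\sigma\rangle|-1}\,\big|(G\cap G_f^I)^\sigma\big|\cdot\big|(\wt G\cap G_{\wt f}^{\ol I})^\sigma\big|.
\end{equation}

As a check, take the two examples described in \cite[Section~5]{EG-SIGMA}. There $f=\wt f=x_1^4x_2+x_2^4x_1+x_3^4x_4+x_4^4x_3+x_5^5$,
\begin{align*}
G&=\big\{\mathbf e\big(\tfrac13(r,-r,s,-s,0)+\tfrac15(t,t,t,t,t)\big)\colon r,s,t\in\ZZ\big\},\\
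\wt G&=\big\{\mathbf e\big(\tfrac15(r,r,s,s,-2r-2s)\big)\colon r,s\in\ZZ\big\},
\end{align*}
and $S$ is generated by $(13)(24)$ or by $(12)(34)$. The table lists the terms of \eqref{eq:cyclic}. A dash marks a subset which is not invariant.
\[
\begin{array}{c|cccccccc|c}
\sigma&\varnothing&\{1,2\}&\{3,4\}&\{5\}&\{1,2,3,4\}&\{1,2,5\}&\{3,4,5\}&I_0&\text{sum}\\ \hline
1&-45&-3&-3&9&-5&15&15&25&8\\
(13)(24)&-15&\text{--}&\text{--}&3&-1&\text{--}&\text{--}&5&-8\\
(12)(34)&-5&1&1&1&-5&-5&-5&25&8
\end{array}
\]
The pairs $(\sigma,1)$, $(1,\sigma)$, and $(\sigma,\sigma)$ contribute equally to \eqref{eq:split}, as one sees by replacing $(g,h)$ with $(h,g)$ or $(g,gh)$. So $\rorb(V_f,G\rtimes S)$ equals $\frac12(8-24)=-8$ in the first case and $\frac12(8+24)=16$ in the second. For the dual pairs one gets $8$ and $-16$. These are the values derived in \cite{EG-SIGMA} from computer data.

For a group with non-cyclic centralizers, let $f=\wt f=x_1^k+\dots+x_8^k$, and let $S\cong\ZZ_2\times\ZZ_2$ act freely on the eight indices. Its subgroups have $8$, $4$, or $2$ orbits, so PC holds. If $T\subset S$ has $d$ orbits, then $V_f^T$ is the Milnor fibre of a Fermat polynomial of degree $k$ in $d$ variables, and $\chi(V_f^T)-1=-(k-1)^d$. Theorem~\ref{theo:Main} with $G$ trivial now gives
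\[
\rorb(V_f,G_f\rtimes S)=\rorb(V_f,S)=-\tfrac14\big((k-1)^8+9(k-1)^4+6(k-1)^2\big).
\]

\end{document}
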